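\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{enumitem}
\usepackage{cite}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Hs}{H^{\frac{s}{2}}}
\newcommand{\norm}[2]{\|#1\|_{#2}}

\title[Solitary waves from energy per unit mass]{Solitary waves for weakly dispersive equations by minimizing energy per unit mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

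\begin{abstract}
We give a short proof of M{\ae}hlen's theorem on small solitary waves of
\begin{equation*}
u_t+(Lu-n(u))_x=0,
\end{equation*}
where $L$ is a Fourier multiplier of positive order $s$, and $n$ is locally Lipschitz and close to a pure power near zero. The waves minimize the ratio of energy to mass over a ball in $L^2$, and neither concentration--compactness nor subadditivity is needed to find them. The proof covers every $s>0$ and requires no continuity of the symbol.
\end{abstract}

\maketitle

\section{Introduction}
Many unidirectional models for dispersive waves, among them the Korteweg--de Vries, Benjamin--Ono and capillary-gravity Whitham equations, belong to the family
\begin{equation}\label{evolution}
u_t+(Lu-n(u))_x=0.
\end{equation}
Here $n$ is a real function, and $\widehat{Lu}=m\hat u$ for a real and even symbol $m$. A \emph{solitary wave} of speed $\nu$ is a solution $u(x-\nu t)$ whose profile tends to zero at infinity. One integration gives the equation for the profile,
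\begin{equation}\label{steady}
-\nu u+Lu-n(u)=0.
\end{equation}

The usual way to solve \eqref{steady} is to minimize the energy at fixed mass, with compactness supplied by the principle of Lions \cite{Lions}. For symbols of order $s\geq1$ this goes back to Weinstein \cite{Weinstein}; see also Albert \cite{Albert}. Arnesen \cite{Arnesen} treated lower positive orders, while negative orders are the subject of Ehrnstr\"om, Groves and Wahl\'en \cite{EGW} and Hildrum \cite{Hildrum}. M{\ae}hlen \cite{Maehlen} obtained waves of every small mass for low positive orders and inhomogeneous, locally Lipschitz nonlinearities, and Marstrander \cite{Marstrander1,Marstrander2} has since carried the method over to nonlocal nonlinearities. Most of the work in \cite{Maehlen} goes into excluding vanishing and dichotomy. The first takes a localization in fractional Sobolev spaces. The second takes a proof of strict subadditivity, a commutator estimate, and a cutting of the minimizing sequence.

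Our aim is to prove the main theorem of \cite{Maehlen} without any of these steps. Beyond elementary Fourier and functional analysis, we use only the embedding theorems of Sobolev and Rellich.

\subsection{The assumptions and the result}
We write $a\lesssim b$ if $a\leq Cb$ for a constant $C>0$ depending only on $m$ and $n$, and $a\simeq b$ if $a\lesssim b\lesssim a$. The hypotheses are as follows.
\begin{enumerate}
\item[(A)] The function $n\colon\R\to\R$ is locally Lipschitz, and there are $r>p>0$ such that $n(x)=n_p(x)+\mathcal{O}(|x|^{1+r})$ as $x\to0$. Here either $n_p(x)=c|x|^{1+p}$ with $c\neq0$, or $n_p(x)=cx|x|^p$ with $c>0$.
\item[(B)] The function $m\colon\R\to\R$ is measurable and even, and there are $s'>p/2$ and $s>0$ such that
\begin{equation*}
m(\xi)-m(0)\simeq
\begin{cases}
|\xi|^{s'}, & |\xi|<1,\\
|\xi|^{s}, & |\xi|>1.
\end{cases}
\end{equation*}
\end{enumerate}

\begin{theorem}\label{main}
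Assume \textup{(A)} and \textup{(B)}, and set $\beta=\frac{s'p}{2s'-p}$. There is a $\mu_*>0$ such that, for each $\mu\in(0,\mu_*)$, equation \eqref{steady} has a solution $(u,\nu)\in H^{1+s}\times\R$ with
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\norm{u}{H^{1+s}}^2\lesssim\norm{u}{2}^2=2\mu$,
\item $m(0)-\nu\simeq\mu^\beta$.
\end{enumerate}
In particular, the implicit constants do not depend on $\mu$.
\end{theorem}

This contains \cite[Theorem 1.1]{Maehlen}, which has the same conclusion and two further hypotheses: that $s>p/(2+p)$, and that $m(\xi)/(1+\xi^2)^{s/2}$ is uniformly continuous. As an example, take the capillary-gravity Whitham symbol
\begin{equation*}
m(\xi)=\Big((1+T\xi^2)\frac{\tanh\xi}{\xi}\Big)^{\frac12},\qquad T>\tfrac13,
\end{equation*}
for which $s=\frac12$ and $s'=2$. The theorem in \cite{Maehlen} applies when $p<2$, whereas Theorem \ref{main} applies when $p<4$ and so includes $n(u)=u^3$.

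\subsection{The method}\label{method}
We begin with the same normalization as in \cite{Maehlen}.

\begin{lemma}\label{reduction}
It suffices to prove Theorem \ref{main} when $m(0)=0$ and $n$ is constant on each of the half-lines $(-\infty,-1]$ and $[1,\infty)$.
\end{lemma}
\begin{proof}
Replace $m$ by $m-m(0)$, and $n(x)$ by $n(\pm1)$ for $\pm x>1$. This preserves (A) and (B). If $(u,\nu)$ is the solution given by the theorem for the new equation, then (i) yields $\norm{u}{\infty}\leq1$ for small $\mu$. Hence $(u,\nu+m(0))$ solves the original equation and satisfies (i) and (ii).
\end{proof}

This normalization is in force from now on. Put $N(x)=\int_0^xn(t)\,dt$, and define on the real Sobolev space $\Hs=\Hs(\R)$ the functionals
\begin{equation*}
\cQ(u)=\frac12\int_\R u^2\,dx,\qquad
\cL(u)=\frac12\int_\R m|\hat u|^2\,d\xi,\qquad
\cN(u)=\int_\R N(u)\,dx,
\end{equation*}
where the Fourier transform is unitary. We call $\cQ$ the mass and $\cE=\cL-\cN$ the energy, and we study the problem
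\begin{equation}\label{problem}
J_\mu=\inf\Big\{\frac{\cE(u)}{\cQ(u)}\ :\ u\in\Hs,\ 0<\cQ(u)\leq\mu\Big\}.
\end{equation}
The advantage of \eqref{problem} is that $\cE-J_\mu\cQ$ is nonnegative on the whole ball $\cQ\leq\mu$. If a minimizing sequence falls into two pieces, then both pieces lie in the ball, and each must be optimal by itself. Thus dichotomy does no harm, and any nonzero weak limit is a minimizer. It remains to see that the minimizer has mass exactly $\mu$. At that stage it is known to be a solution of small amplitude, and one differentiation along the ray through it settles the matter.

The ingredients have a history. The ratio of energy to mass is central to the work of Benci and Fortunato \cite{BF}, and Frank and Lieb \cite{FL} minimize the analogous ratio in the liquid drop model. Bieganowski and Mederski \cite{BM} and Schino \cite{Schino} minimize over $L^2$-balls in place of spheres. The closest argument we know is that of Bellazzini and Siciliano \cite[proof of Theorem 2.2]{BS}. They minimize the least energy per unit mass over an interval of masses, and rule out an interior minimum by differentiating along a scaling. They do so in order to establish strict subadditivity, and they rely on weak subadditivity and on continuity of the least energy. Minimizing the ratio directly over functions removes the need for all three. Lemma \ref{splitting} below is an easy case of the Brezis--Lieb lemma \cite{BL}, and locating a nonzero weak limit by means of a frequency cut-off is a known device; see G\'erard \cite{Gerard}. The long-wave test function and the separation of high and low frequencies are adapted from \cite{EGW,Maehlen}, and regularity comes from the classical method of difference quotients.

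\subsection{Comments on the assumptions (A) and (B)}
After Lemma \ref{reduction}, the function $N$ is bounded by a multiple of $x^2$. Since $m(\xi)\to\infty$, the dispersion then dominates the nonlinearity above some fixed frequency, however small $s$ is. We apply Sobolev's inequality only below that frequency, and this is why the condition $s>p/(2+p)$ disappears. Continuity of $m$ is not needed because we never commute $L$ with a spatial cut-off.

There is no conflict with the nonexistence result of \cite{LPS} for $m(\xi)=|\xi|^s$, $p=1$ and $s\leq\frac13$. For that symbol $s'=s$, so (B) requires $s>\frac12$.

\section{Preliminaries}
By (A) and Lemma \ref{reduction}, we can fix $K>0$ such that, for all $x,y\in\R$,
\begin{equation}\label{lipschitz}
|n(x)-n(y)|\leq K|x-y|,\qquad |n(x)|\leq K\min\{|x|,|x|^{1+p}\}.
\end{equation}
Both $|\cN(u)|$ and $\int_\R|un(u)|\,dx$ are therefore bounded by
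\begin{equation*}
\cG(u)\coloneqq K\int_\R\min\{u^2,|u|^{2+p}\}\,dx\leq2K\cQ(u).
\end{equation*}
By (B), we have $\cL\geq0$ and $\cQ(u)+\cL(u)\simeq\norm{u}{\Hs}^2$. The bounded quadratic forms $\cQ$ and $\cL$ have derivatives $u$ and $Lu$. Moreover, \eqref{lipschitz} gives $|N(a+b)-N(a)-n(a)b|\leq Kb^2$, so $\cN$ is of class $C^1$ with $\cN'(u)=n(u)$.

Next, fix $R\geq1$ such that $m(\xi)\geq16K$ for $|\xi|>R$, and let $P$ be the Fourier multiplier whose symbol is the indicator function of $[-R,R]$. As $P$ is convolution with an $L^2$-function, $Pu$ is bounded and continuous, and $u\mapsto Pu(0)$ is a bounded linear functional on $L^2$. The choice of $R$ and (B) give
\begin{equation}\label{highlow}
4K\norm{u-Pu}{2}^2\leq\tfrac12\cL(u),\qquad
\int_\R|\xi|^{s'}|\widehat{Pu}|^2\,d\xi\lesssim\cL(u).
\end{equation}

We quote two standard facts, found for instance in \cite[Chapter 1]{BCD}. The first is Rellich's theorem: restriction from $\Hs$ to $L^2(-M,M)$ is compact for every $M>0$. The second is Sobolev's inequality $\norm{f}{2+p}\lesssim\norm{|\xi|^\sigma\hat f}{2}$, where $\sigma=\frac{p}{2(2+p)}$. Since $2\sigma<s'$, H\"older's inequality turns the latter into the Gagliardo--Nirenberg inequality
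\begin{equation}\label{GN}
\norm{f}{2+p}^{2+p}\lesssim\Big(\int_\R|\xi|^{s'}|\hat f|^2\,d\xi\Big)^{\theta}\cQ(f)^{1+\frac p2-\theta},
\qquad\theta=\frac{p}{2s'}\in(0,1),
\end{equation}
for $f\in H^{s'/2}$.

\begin{lemma}\label{splitting}
Let $u\in\Hs$, and let $w_k\rightharpoonup0$ in $\Hs$. For each $\cF\in\{\cQ,\cL,\cN\}$,
\begin{equation*}
\cF(u+w_k)=\cF(u)+\cF(w_k)+o(1),\qquad k\to\infty.
\end{equation*}
\end{lemma}
\begin{proof}
For the quadratic forms, the cross term tends to zero by weak convergence. For $\cN$, note that
\begin{equation*}
|N(a+b)-N(a)-N(b)|=\Big|\int_0^b\big(n(a+t)-n(t)\big)\,dt\Big|\leq K|a||b|,
\end{equation*}
and that
\begin{equation*}
\int_\R|u||w_k|\,dx\leq\norm{u}{2}\norm{w_k}{L^2(-M,M)}+\norm{u}{L^2(|x|>M)}\norm{w_k}{2}.
\end{equation*}
Let $k\to\infty$, using Rellich's theorem, and then let $M\to\infty$.
\end{proof}

\section{Bounds for \texorpdfstring{$J_\mu$}{J}}
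Long waves of small amplitude show that the infimum is negative.

\begin{proposition}\label{bounds}
There are $\kappa,\mu_*>0$ such that $-2K\leq J_\mu\leq-\kappa\mu^\beta$ for all $\mu\in(0,\mu_*)$.
\end{proposition}
\begin{proof}
The lower bound holds because $\cE\geq-\cG\geq-2K\cQ$. For the upper bound, let $\varphi$ be the multiple of $x^{-2}\sin^2(x/2)$ with $\cQ(\varphi)=1$ and $c\varphi\geq0$. It is bounded, and $\hat\varphi$ is supported in $[-1,1]$. For $0<\varepsilon<1$, the function $u(x)=\sqrt{\mu\varepsilon}\,\varphi(\varepsilon x)$ has mass $\mu$, and $\hat u$ is supported in $[-\varepsilon,\varepsilon]$. In both cases of (A), we have $N(x)\gtrsim|x|^{2+p}$ for all small $x$ with $cx\geq0$. Hence there are $C_1,C_2>0$ such that, for small $\mu$,
\begin{equation*}
\cL(u)\leq C_1\varepsilon^{s'}\mu,\qquad\cN(u)\geq C_2(\mu\varepsilon)^{\frac p2}\mu.
\end{equation*}
Taking $\varepsilon=\delta\mu^{\beta/s'}$ with $\delta\in(0,1)$, we find
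\begin{equation*}
J_\mu\leq\big(C_1\delta^{s'}-C_2\delta^{\frac p2}\big)\mu^\beta.
\end{equation*}
As $s'>p/2$, the bracket is negative for a small fixed $\delta$.
\end{proof}

\section{Functions of negative energy}
The following chain of inequalities will give both compactness and the size of the wave speed.

\begin{proposition}\label{chain}
If $u\in\Hs$ and $\cE(u)\leq0$, then
\begin{equation*}
\cL(u)\leq\cN(u)\leq\cG(u)\lesssim\norm{Pu}{2+p}^{2+p}\lesssim\cQ(u)^{1+\beta}.
\end{equation*}
\end{proposition}
\begin{proof}
The first two inequalities are immediate. Write $X=\norm{Pu}{2+p}^{2+p}$, which is finite. Considering the cases $|a|\geq|b|$ and $|a|<|b|$, we see that
\begin{equation*}
\min\{(a+b)^2,|a+b|^{2+p}\}\leq|2a|^{2+p}+4b^2.
\end{equation*}
With $a=Pu$ and $b=u-Pu$, this and \eqref{highlow} give
\begin{equation*}
\cG(u)\leq2^{2+p}KX+\tfrac12\cL(u)\leq2^{2+p}KX+\tfrac12\cG(u),
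\end{equation*}
so $\cG(u)\lesssim X$. Now apply \eqref{GN} to $Pu$. By \eqref{highlow} and $\cL(u)\lesssim X$,
\begin{equation*}
X\lesssim X^\theta\cQ(u)^{1+\frac p2-\theta}=X^\theta\cQ(u)^{(1+\beta)(1-\theta)},
\end{equation*}
which is the last inequality.
\end{proof}

\section{Existence of a minimizer}

\begin{proposition}\label{existence}
For each $\mu\in(0,\mu_*)$, the infimum in \eqref{problem} is attained.
\end{proposition}
\begin{proof}
Let $(u_k)$ be a minimizing sequence. As $J_\mu<0$, we may assume that $\cE(u_k)\leq\frac12J_\mu\cQ(u_k)$. By Proposition \ref{chain}, the sequence is bounded in $\Hs$, and
\begin{equation*}
\tfrac12|J_\mu|\cQ(u_k)\leq\cN(u_k)\lesssim\norm{Pu_k}{2+p}^{2+p}\leq2\norm{Pu_k}{\infty}^p\cQ(u_k).
\end{equation*}
Thus $\norm{Pu_k}{\infty}$ is bounded away from zero, and after translating each $u_k$, so is $|Pu_k(0)|$. Along a subsequence, $u_k\rightharpoonup u$ in $\Hs$. Then $Pu(0)=\lim Pu_k(0)\neq0$, so $u\neq0$.

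Put $w_k=u_k-u$. Lemma \ref{splitting} gives $\cQ(u)+\cQ(w_k)\leq\mu+o(1)$. It follows that $\cQ(u)\leq\mu$ and, since $\cQ(u)>0$, that $\cQ(w_k)\leq\mu$ for large $k$. The functional $\cF=\cE-J_\mu\cQ$ is nonnegative on the ball $\cQ\leq\mu$ by the definition of $J_\mu$, and $\cF(u_k)\to0$. Using Lemma \ref{splitting} again, we obtain for large $k$
\begin{equation*}
0\leq\cF(u)\leq\cF(u)+\cF(w_k)=\cF(u_k)+o(1)\to0.
\end{equation*}
Hence $\cE(u)=J_\mu\cQ(u)$.
\end{proof}

\section{Regularity, mass and speed of the solutions}
A single estimate gives all the regularity claimed in Theorem \ref{main}.

\begin{proposition}\label{regularity}
If $u\in\Hs$ solves \eqref{steady} with $\nu\leq0$, then $u\in H^{1+s}$ and $\norm{u}{H^{1+s}}\lesssim\norm{u}{2}$.
\end{proposition}
\begin{proof}
For $h\neq0$, let $v_h=h^{-1}(u(\cdot+h)-u)$. Then $|\hat v_h|\leq|\xi||\hat u|$, and $\hat v_h\to i\xi\hat u$ pointwise as $h\to0$. By \eqref{steady} and \eqref{lipschitz},
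\begin{equation*}
\norm{m\hat v_h}{2}\leq\norm{(m-\nu)\hat v_h}{2}
=|h|^{-1}\norm{n(u(\cdot+h))-n(u)}{2}\leq K\norm{v_h}{2}<\infty.
\end{equation*}
On the other hand, the choice of $R$ gives
\begin{equation*}
K\norm{v_h}{2}\leq K\norm{Pv_h}{2}+K\norm{v_h-Pv_h}{2}\leq KR\norm{u}{2}+\tfrac1{16}\norm{m\hat v_h}{2}.
\end{equation*}
Therefore $\norm{m\hat v_h}{2}\leq2KR\norm{u}{2}$, and Fatou's lemma yields $\norm{\xi m\hat u}{2}\leq2KR\norm{u}{2}$. This proves the claim, since $(1+|\xi|)^{1+s}\lesssim1+|\xi|m(\xi)$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u$ be any minimizer of \eqref{problem}. It minimizes $\cE$ among functions of the same mass, so it solves \eqref{steady} for some Lagrange multiplier $\nu$. Pairing the equation with $u$ gives
\begin{equation}\label{speed}
2\nu\cQ(u)=2\cL(u)-\int_\R un(u)\,dx.
\end{equation}
Consider $f(t)=\cE(tu)/\cQ(tu)$ for $t>0$. By differentiation and \eqref{speed},
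\begin{equation}\label{ray}
f'(1)=-\frac{1}{\cQ(u)}\int_\R\big(un(u)-2N(u)\big)\,dx=2(\nu-J_\mu).
\end{equation}
Since $tu$ is admissible in \eqref{problem} for $0<t\leq1$, we have $f'(1)\leq0$, and hence
\begin{equation}\label{subcritical}
\nu\leq J_\mu\leq-\kappa\mu^\beta.
\end{equation}
Proposition \ref{regularity} now gives $\norm{u}{\infty}\lesssim\norm{u}{H^{1+s}}\lesssim\norm{u}{2}\lesssim\mu^{1/2}$. Lowering $\mu_*$, we may assume that $\norm{u}{\infty}\leq1$.

\emph{The mass.} By (A), we have $|xn(x)-(2+p)N(x)|\lesssim|x|^{2+r}$ for $|x|\leq1$. Also, $\cN(u)\geq-\cE(u)\geq\kappa\mu^\beta\cQ(u)$, while $\cG(u)\lesssim\mu^\beta\cQ(u)$ by Proposition \ref{chain}. So, for constants $C$ and $C'$ independent of $\mu$,
\begin{align*}
\int_\R\big(un(u)-2N(u)\big)\,dx
&\geq p\,\cN(u)-C\norm{u}{\infty}^{r-p}\cG(u)\\
&\geq\big(p\kappa-C'\mu^{\frac{r-p}{2}}\big)\mu^\beta\cQ(u).
\end{align*}
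This is positive if $\mu_*$ is small enough, and then $f'(1)<0$ by \eqref{ray}. If $\cQ(u)<\mu$, then $tu$ with $t$ slightly above $1$ would be admissible and have a smaller ratio than $u$. Thus $\cQ(u)=\mu$, which completes the proof of (i).

\emph{The speed.} By \eqref{speed} and Proposition \ref{chain}, we have $-2\nu\mu\leq\cG(u)\lesssim\mu^{1+\beta}$. Together with \eqref{subcritical}, this is (ii).
\end{proof}

\begin{remark}
The waves found here are the same as those in \cite{Maehlen}. Indeed, let $I_\mu$ be the infimum of $\cE$ on the sphere $\cQ=\mu$. As every minimizer of \eqref{problem} lies on that sphere, $I_\mu=\mu J_\mu$ and the two problems have the same minimizers. For the same reason $J_\lambda>J_\mu$ whenever $0<\lambda<\mu<\mu_*$, so the strict subadditivity $I_\mu<I_\lambda+I_{\mu-\lambda}$ follows as a by-product.
\end{remark}

\end{document}
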